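\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\ndZ}{\mathbb{Z}}
\renewcommand{\Pr}[1]{\mathbb{P}(#1)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\sS}{\mathscr{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\textbf{Gibbs partitions: a characterization of the convergent case}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

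\begin{abstract}
We determine exactly when the remainder of a Gibbs partition, obtained by deleting a largest component, converges in distribution. A single asymptotic relation for the partition function is necessary and sufficient, for subcritical and critical composition schemes alike, and it forces the component weights to be subexponential. No regularity of the weights is assumed. The main step shows that the ratio condition in the theory of subexponential sequences is automatic, which removes a hypothesis from a theorem of Foss and Korshunov (2007). As an application, the probability of connectedness in a decomposable class of labelled or unlabelled graphs with finite positive radius of convergence has a positive limit if and only if the generating series of the connected graphs is subexponential.
\end{abstract}

\section{Introduction}

Many large random structures consist of one giant component and a bounded rest. McDiarmid~\cite{McD} proved this for random graphs from proper addable minor-closed classes and identified the limit law of the rest. Barbour and Granovsky~\cite{BG} found the same picture for random partitions with a conditioning relation. Bell, Bender, Cameron and Richmond~\cite{BBCR} studied the related question of when the probability of connectedness has a limit.

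For Gibbs partitions~\cite{Pit} the basic result is due to Stufler~\cite[Thm.~3.1]{St1}. If the composition scheme $\cF \circ \cG$ is subcritical and the coefficients $g_n$ of $\cG(z)$ are subexponential, then the structure left after deleting a largest component converges in total variation to a Boltzmann distributed limit. Later Stufler~\cite{St3} extended this to certain critical schemes, using estimates of Bloznelis~\cite{Blo} for randomly stopped sums. Baeriswyl and Stufler~\cite{BS} recently described the transition out of the convergent case for regularly varying weights of index $-2$. These works start from regularity assumptions on the sequence $(g_n)$, and so they leave open how far the convergent case extends.

Subexponentiality consists of two requirements. The quotient $g_n^{-1}\sum_{i+j=n} g_i g_j$ has to converge to the appropriate constant, and the ratio $g_{n-1}/g_n$ has to converge to the radius of convergence $\rho$. For tails of subexponential distributions the analogue of the second requirement follows from the first by monotonicity. No such argument is available for sequences, and the converse theorems known to us keep a ratio condition as a hypothesis. This is so in the theorem of Embrechts and Hawkes~\cite{EH} on discrete infinitely divisible laws, and in the versions for densities in \cite[Thm.~4.30]{FKZ} and \cite[Thm.~1.1]{SW}. The result closest to ours is by Foss and Korshunov~\cite[Thm.~8]{FK}. They showed that convergence of the first quotient to a finite limit implies subexponentiality, provided that $\liminf g_{n-1}/g_n \ge \rho$. For tails of convolution equivalent distributions they conjectured that the corresponding one-sided assumption is superfluous~\cite[Conj.~1]{FK}.

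We prove that no ratio condition is needed, and use this to characterize the convergent case. Apart from degenerate and periodic situations, the remainder converges in distribution if and only if
\[
[z^n]\cF(\cG(z)) \sim \cF'(\cG(\rho))\, g_n \qquad \text{with} \qquad \cF'(\cG(\rho))<\infty .
\]
This relation implies that $(g_n)$ is subexponential, and the Boltzmann law is the only possible limit. The scheme may be critical. If it is subcritical, then it suffices that $g_n/[z^n]\cF(\cG(z))$ has a limit at all. Thus we obtain the conclusion of \cite[Thm.~3.1]{St1} from this one limit, and we also obtain its converse. A special case of our argument removes the one-sided assumption from \cite[Thm.~8]{FK}. This is the counterpart for lattice probabilities of the conjecture of Foss and Korshunov. We make no claim about the conjecture for tails.

\subsection*{Plan of the paper}
Section~\ref{sec:prel} sets up composite structures and subexponential sequences. The main results are stated in Section~\ref{sec:conv} and applied to classes of graphs in Section~\ref{sec:graphs}. Section~\ref{sec:ext} treats unlabelled structures and shifted lattices. The proofs are given in Section~\ref{sec:proofs}.

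\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
The coefficient of $z^n$ in a series $v(z)$ is written $[z^n]v(z)$ or $v_n$. For power series it is zero when $n<0$. We write $v \preceq w$ if $v_n \le w_n$ for all $n$. A series with non-negative coefficients may be evaluated at any positive argument, possibly with value $\infty$. Convergence in distribution always refers to a limit law of total mass one. On a countable set it is equivalent, by Scheff\'e's lemma, to convergence in the total variation distance $d_{\mathrm{TV}}$.

\subsection{Composite structures and Boltzmann distributions}
We use weighted species as in \cite{Joy} and \cite[Sec.~2]{St1}, and suppress the weightings in the notation. A species $\cF$ provides for each finite set of labels a finite set of structures with non-negative weights, compatibly with relabelling. The size $|F|$ of a structure is its number of labels. The generating series $\cF(z)$ is defined by letting $n!\,[z^n]\cF(z)$ be the total weight of the structures on $[n]=\{1,\dots,n\}$.

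Let $\cG$ be a species without structures of size zero. An $\cF\circ\cG$-structure consists of a partition of the labels, a $\cG$-structure on each class, and an $\cF$-structure on the set of classes. The $\cG$-structures are its \emph{components}. Weights multiply, and the generating series is $\cF(\cG(z))$. An $\cF'$-structure is an $\cF$-structure with one additional label $*$ that does not count towards the size. The generating series of $\cF'$ is the derivative of $\cF(z)$.

Let $\mu$ denote the weighting of $\cF'\circ\cG$. If $0<\cF'(\cG(\rho))<\infty$, then the \emph{Boltzmann distributed} structure $\mR$ with parameter $\rho$ is defined by
\begin{equation}\label{eq:boltz}
\Pr{\mR=R} = \frac{\mu(R)\rho^{|R|}}{|R|!\,\cF'(\cG(\rho))},
\end{equation}
where $R$ ranges over the $\cF'\circ\cG$-structures on the sets $[j]$, $j \ge 0$.

\subsection{Subexponential sequences}

\begin{definition}
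Let $d\ge1$, and let $g(z)$ have non-negative coefficients and radius of convergence $0<\rho<\infty$. We write $g \in \sS_d$ if $g_n=0$ for $d \nmid n$, if $g_n>0$ for all large multiples $n$ of $d$, and if along these multiples
\[
\frac{g_n}{g_{n+d}} \to \rho^d \qquad\text{and}\qquad \frac{1}{g_n}\sum_{i+j=n} g_ig_j \to 2g(\rho)<\infty .
\]
\end{definition}

The next result goes back to Chover, Ney and Wainger~\cite{CNW}. It is the only result on these classes that we use without proof.

\begin{theorem}[{\cite[Thm.~4.30]{FKZ}}]\label{te:cnw}
Let $g\in\sS_d$ have radius of convergence $\rho$. Let $f$ be a non-constant power series with non-negative coefficients whose radius of convergence exceeds $g(\rho)$. Then $[z^n]f(g(z)) \sim f'(g(\rho))g_n$ along the multiples of $d$.
\end{theorem}

It will be useful to let the outer series depend on $z$ as well.

\begin{definition}\label{de:adm}
A series $\Phi(z,w)=\sum_{i,k\ge0}\varphi_{i,k}z^iw^k$ with non-negative coefficients is \emph{admissible} if
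\begin{enumerate}[\quad\upshape (H1)]
\item $\varphi_{i,k}>0$ for some $i\ge0$ and $k\ge2$,
\item $\Phi(1,1)$ and $m:=\partial_w\Phi(1,1)$ are finite,
\item for each $0\le w<1$ there is a $z>1$ with $\Phi(z,w)<\infty$.
\end{enumerate}
It is \emph{subcritical} if in addition $\Phi(z,w)<\infty$ for some $z,w>1$.
\end{definition}

In the subcritical case there is only one candidate for the constant of proportionality. When $\Phi$ does not depend on $z$, the following lemma is due to Rudin~\cite{Rud} and to Foss and Korshunov~\cite[Lem.~2, 3]{FK}. We include a short proof, which follows their idea of testing against submultiplicative weights.

\begin{lemma}\label{le:const}
Let $x(z)$ be a probability generating function with radius of convergence $1$, and let $\Phi$ be admissible and subcritical. Suppose that $v(z)=\Phi(z,x(z))$ satisfies $v_n>0$ for large $n$. Then
\[
\liminf_{n\to\infty} \frac{x_n}{v_n} \le \frac1m \le \limsup_{n\to\infty} \frac{x_n}{v_n}.
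\]
\end{lemma}

\section{Convergent Gibbs partitions}\label{sec:conv}

Let $\cF$ and $\cG$ be weighted species with
\[
\cF(z)=\sum_{k\ge0}f_kz^k, \qquad \cG(z)=\sum_{n\ge1}g_nz^n, \qquad \cF(\cG(z))=\sum_{n\ge0}u_nz^n .
\]
Let $\rho$ be the radius of convergence of $\cG(z)$. The scheme is \emph{subcritical} if $\cG(\rho)$ is smaller than the radius of convergence of $\cF(z)$, and \emph{critical} if the two are equal. Throughout this section we assume that
\begin{itemize}
\item $0<\rho<\infty$, and $f_k>0$ for some $k\ge2$,
\item there is a $d\ge1$ with $g_n=0$ for $d\nmid n$ and $u_n>0$ for all large multiples $n$ of $d$.
\end{itemize}
In statements about this model $n$ tends to infinity along the multiples of $d$. The assumptions hold in the setting of \cite[Thm.~3.1]{St1}, except in the trivial case where there is never more than one component.

Draw $\mS_n$ from the $\cF\circ\cG$-structures on $[n]$ with probability proportional to its weight. Its partition of $[n]$ is the \emph{Gibbs partition}. Choose one of the largest components uniformly, replace it by $*$, and relabel what is left by $1,2,\dots$ in increasing order. The resulting $\cF'\circ\cG$-structure is the \emph{remainder} $\mR_n$.

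\begin{theorem}\label{te:main}
The following statements are equivalent.
\begin{enumerate}[\quad\upshape (a)]
\item The size $|\mR_n|$ converges in distribution.
\item $\cF'(\cG(\rho))<\infty$, and $d_{\mathrm{TV}}(\mR_n,\mR)\to0$ for the Boltzmann structure $\mR$ from \eqref{eq:boltz}.
\item $\cF'(\cG(\rho))<\infty$, and $u_n\sim\cF'(\cG(\rho))\,g_n$.
\end{enumerate}
Each of them implies
\begin{enumerate}
\item[\upshape (d)] $\cG(z)\in\sS_d$.
\end{enumerate}
If the scheme is subcritical, then {\upshape (a)--(d)} are equivalent to each other and to
\begin{enumerate}
\item[\upshape (e)] $g_n/u_n$ has a limit in $[0,\infty]$.
\end{enumerate}
\end{theorem}

The implication from (d) to (b) for subcritical schemes is \cite[Thm.~3.1]{St1}, and the argument given there derives (b) from (c) and (d) together; see also~\cite{St3}. The main new point is that (c) alone implies (d).

For critical schemes, (d) and (e) do not imply (a), as the mixture phase in \cite{St3} shows. Nor can (a) be weakened to tightness, or (c) to a one-sided bound. To see this, take $\cF(z)=z^2$ and $g_n=n^{-2}(n2^{-\lfloor\log_2n\rfloor})^{\pm1}$. Then $g_{n-j}\le8g_n$ for $j\le n/2$, so that
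\[
\frac{u_n}{g_n}=2\sum_{j\le L}g_j\frac{g_{n-j}}{g_n}+O(1/L)
\]
uniformly in $n>2L$. Hence $\liminf u_n/g_n=2\cG(1)$ for the exponent $+1$, and $\limsup u_n/g_n=2\cG(1)$ for the exponent $-1$. In both cases $|\mR_n|$ is tight, but $g_{n-1}/g_n$ does not converge.

The convergent case may also be recognized from the number of components. This gives a converse to the distributional limit in \cite[Prop.~3.2]{St1}.

\begin{proposition}\label{pro:comp}
Suppose that $f_1>0$ and $\cG(\rho)<\infty$. Then {\upshape (a)--(c)} hold if and only if the number of components of $\mS_n$ converges in distribution.
\end{proposition}

Both results rest on the following theorem, whose proof takes up most of the paper.

\begin{theorem}\label{te:ratio}
Let $x(z)$ be a probability generating function with $x_n>0$ for all large $n$, and let $\Phi$ be admissible. If
\[
[z^n]\Phi(z,x(z))\sim \partial_w\Phi(1,1)\,x_n,
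\]
then $x_{n+1}\sim x_n$ and $x\in\sS_1$.
\end{theorem}

For example, let $X_1,X_2,\dots$ be independent with law $(x_n)$, and let $N$ be an independent non-negative random integer with finite mean and $\Pr{N\ge2}>0$. Then the relation
\[
\Pr{X_1+\dots+X_N=n}\sim\mathbb{E}[N]\,\Pr{X_1=n}
\]
can only hold if $x\in\sS_1$. The case $N=2$ yields the improvement of \cite[Thm.~8]{FK} mentioned in the introduction.

\begin{corollary}\label{co:square}
Let $g(z)$ have non-negative coefficients and positive radius of convergence, with $g_n>0$ for large $n$. Then $g\in\sS_1$ if and only if $g_n^{-1}\sum_{i+j=n}g_ig_j$ has a finite limit.
\end{corollary}

\section{Applications to random graphs}\label{sec:graphs}

A class $\cA$ of labelled graphs, closed under relabelling, is \emph{decomposable} if membership of a graph is equivalent to membership of all its connected components. Its exponential generating series is then $\cA(z)=\exp(\cC(z))$, where $\cC$ consists of the connected members. The class is \emph{smooth} if the ratio of consecutive coefficients of $\cA(z)$ has a finite positive limit. Let $\mA_n$ be uniform among the members with vertex set $[n]$, and let $\mathrm{frag}(\mA_n)$ be its remainder.

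Smoothness and convergence of the fragments are known for proper addable minor-closed classes~\cite{McD} and for aperiodic small block-stable classes~\cite{St1}. The next theorem makes no such structural assumption.

\begin{theorem}\label{te:graphs}
Let $\cA$ be a decomposable class with members of every large size, such that $\cC(z)$ has radius of convergence $0<\rho<\infty$. The following statements are equivalent.
\begin{enumerate}[\quad\upshape (i)]
\item The probability that $\mA_n$ is connected has a positive limit.
\item $\cC(z)\in\sS_1$.
\item The graph $\mathrm{frag}(\mA_n)$ converges in distribution.
\end{enumerate}
If they hold, then $\cA$ is smooth, the limit in {\upshape (i)} is $1/\cA(\rho)$, and the limit law in {\upshape (iii)} gives mass $\rho^j/(j!\,\cA(\rho))$ to each member of $\cA$ with vertex set $[j]$.
\end{theorem}

\section{Extensions}\label{sec:ext}

Theorem~\ref{te:ratio} also applies to models outside of Section~\ref{sec:conv}, because $\Phi$ may depend on $z$. We give two instances.

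\paragraph{Unlabelled structures.}
Suppose that there are $c_n$ connected unlabelled objects of size $n\ge1$, and set $C(z)=\sum_n c_nz^n$. Multisets of these objects are counted by
\[
A(z)=\sum_{n\ge0}a_nz^n=\exp\Big(\sum_{k\ge1}C(z^k)/k\Big).
\]
The sufficiency of subexponentiality in the next statement is known; see \cite{BBCR,St2}.

\begin{proposition}\label{pro:unl}
Suppose that $C(z)$ has radius of convergence $0<\rho<\infty$ and that $a_n>0$ for large $n$. Then $c_n/a_n$ has a positive limit if and only if $C\in\sS_1$. In this case the limit is $1/A(\rho)$.
\end{proposition}

\paragraph{Shifted lattices.}
If the component sizes lie in a shifted lattice $\ell+d\ndZ$ and $\cG(z)/z^\ell\in\sS_d$, then \cite[Thm.~3.4]{St1} provides limits for the remainder along residue classes. This hypothesis can be read off from a single class.

\begin{proposition}\label{pro:shift}
Consider a subcritical scheme with $0<\rho<\infty$ and $g_n=0$ for $n\not\equiv\ell \pmod d$, where $0\le\ell<d$. Put $D=d/\gcd(\ell,d)$, and let $0\le a<D$ be such that $f_k>0$ for some $k\ge2$ with $k\equiv a\pmod D$. Suppose that along $n\equiv a\ell\pmod d$ the numbers $u_n$ are eventually positive and $g_{n-(a-1)\ell}/u_n$ converges. Then $\cG(z)/z^\ell\in\sS_d$.
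\end{proposition}

\section{Proofs}\label{sec:proofs}

The proofs follow the order of the statements. The proof of Theorem~\ref{te:ratio} does not rely on any of the other results.

\subsection{Proofs from Section~\ref{sec:prel}}

\begin{proof}[Proof of Lemma~\ref{le:const}]
Let $c>0$. It suffices to show that $c\ge m$ if $v_n\le cx_n$ eventually, and that $c\le m$ if $v_n\ge cx_n$ eventually.

Put $\kappa_n=\sum_{j>n}x_j>0$. Every term in the expansion of $\Phi(z,x(z))$ that contains a factor $x_jz^j$ with $j>n$ has degree larger than $n$. Hence
\[
\sum_{j>n}v_j\ge\Phi(1,1)-\Phi(1,1-\kappa_n)\sim m\kappa_n,
\]
which proves the first claim.

Now let $v_n\ge cx_n$ for $n\ge N$, and let $\eta,\epsilon>0$ be small. Since $x(e^\epsilon)=\infty$, by continuity there is a $T\ge1$ such that $\psi(n)=\min(e^{\epsilon n},T)$ satisfies $\sum_nx_n\psi(n)=1+\eta$. From $\psi(i+j)\le\psi(i)\psi(j)$ we get $\sum_nv_n\psi(n)\le\Phi(e^\epsilon,1+\eta)$. Therefore
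\[
c\big(\eta-(e^{\epsilon N}-1)\big)\le\sum_nv_n(\psi(n)-1)\le\Phi(e^\epsilon,1+\eta)-\Phi(1,1).
\]
Let $\epsilon\to0$, divide by $\eta$, and let $\eta\to0$. This gives $c\le m$.
\end{proof}

\subsection{Proofs from Section~\ref{sec:conv}}

We write the first two proofs for $d=1$. In general all sizes that occur are multiples of $d$, and the same arguments apply to the series $\sum_ng_{dn}z^n$ with radius of convergence $\rho^d$. Whenever $\tau:=\cG(\rho)$ is finite, we set $x(z)=\cG(\rho z)/\tau$.

\begin{proof}[Proof of Theorem~\ref{te:main}]
Let $R$ be an $\cF'\circ\cG$-structure on $[j]$ with $j<n/2$. A structure on $[n]$ with remainder $R$ is determined by the label set of its largest component and a $\cG$-structure on that set. Hence, with $q_j=[z^j]\cF'(\cG(z))$,
\begin{equation}\label{eq:exact}
\Pr{\mR_n=R}=\frac{\mu(R)}{j!}\,\frac{g_{n-j}}{u_n}, \qquad \Pr{|\mR_n|=j}=q_j\frac{g_{n-j}}{u_n}.
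\end{equation}

Assume (c). Then $\tau<\infty$, because $\cF'(z)$ is not constant. The series $\Phi(z,w)=\cF(\tau w)$ is admissible with $m=\tau\cF'(\tau)$, and (c) says that $[z^n]\Phi(z,x(z))\sim mx_n$. In particular $x_n>0$ for large $n$. Theorem~\ref{te:ratio} yields (d). It follows that $g_{n-j}/u_n\to\rho^j/\cF'(\tau)$ for each $j$, and \eqref{eq:exact} gives (b). Clearly (b) implies (a).

Assume (a), and let $p_j=\lim_n\Pr{|\mR_n|=j}$. Fix $i$ with $p_i>0$. By \eqref{eq:exact}, $g_{n-i}/u_n$ has a finite positive limit. So $g_n>0$ for large $n$, and consequently $q_j>0$ for large $j$. Comparing \eqref{eq:exact} for $j=i+l$ and $j=i$ shows that $g_{n-l}/g_n$ has a finite limit for each large $l$. By the ratio test on the residue classes modulo $l$, this limit is $\rho^l$. Two consecutive values of $l$ give $g_{n-1}/g_n\to\rho$. Hence $g_n/u_n$ has a limit $\beta\in(0,\infty)$, and $p_j=\beta q_j\rho^j$ for all $j$. Summing over $j$ yields $\beta\cF'(\cG(\rho))=1$, which is (c).

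Finally, let the scheme be subcritical. Then (d) implies (c) by Theorem~\ref{te:cnw}, and (c) implies (e). Lemma~\ref{le:const} for $\Phi(z,w)=\cF(\tau w)$ shows that (e) implies (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:comp}]
By (b), the condition is necessary. Conversely, suppose that the probability $f_k[z^n]\cG(z)^k/u_n$ of having $k$ components tends to $p_k$, with $\sum_{k\ge1}p_k=1$. If $p_1=0$, then $p_k>0$ for some $k\ge2$, and $g_n/[z^n]\cG(z)^k\to0$. This contradicts Lemma~\ref{le:const} for $\Phi=w^k$. Thus $g_n/u_n\to\beta:=p_1/f_1>0$.

For each $k\ge2$ with $f_k>0$ the quotient $[z^n]\cG(z)^k/g_n$ now converges, and by the same lemma its limit is $k\tau^{k-1}$. Hence $p_k=\beta kf_k\tau^{k-1}$ for all $k\ge1$. Summation gives $\beta\cF'(\tau)=1$, which is (c).
\end{proof}

We prepare the proof of Theorem~\ref{te:ratio} with five lemmas, in which its assumptions are in force. The central task is to exclude stretches on which $x_n$ grows exponentially. We do so by looking at a pair of indices where the growth is extremal. Terms of $\Phi(z,x(z))$ with two large parts grow by only about half as much between these indices (Lemma~\ref{le:gain}), so they must be negligible at the larger one. The remaining terms satisfy a renewal equation, which is incompatible with exponential growth. The propagation of extremality along a renewal equation, used in Lemmas~\ref{le:growth} and~\ref{le:limsup}, is a classical device from the proof of the renewal theorem by Erd\H{o}s, Feller and Pollard~\cite{EFP}.

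Set $v(z)=\Phi(z,x(z))$, so that $v_n\sim mx_n$. Fix $n_0\ge1$ such that
\[
x_n>0 \qquad\text{and}\qquad v_n\le2mx_n \qquad\text{for all } n\ge n_0 .
\]
The series
\[
r(z)=\frac1m\,\partial_w\Phi(z,x(z))
\]
is a probability generating function. By (H1) there is a $j_0\ge1$ with $r_j>0$ for all $j\ge j_0$.

Given an integer $L\ge n_0$, we split $x=s+t$ into small and large parts by setting
\[
s(z)=\sum_{n\le L}x_nz^n, \qquad t(z)=\sum_{n>L}x_nz^n, \qquad \kappa=t(1)\in(0,1).
\]
For $K\ge0$ put
\[
P_K(z)=\frac{\partial_w^K\Phi(z,s(z))}{K!}=\sum_{i\ge0}\sum_{k\ge K}\varphi_{i,k}\binom kKz^is(z)^{k-K}.
\]
Then
\begin{equation}\label{eq:taylor}
v=\sum_{K\ge0}P_Kt^K=P_0+P_1t+t^2Q \qquad\text{with}\qquad Q=\sum_{K\ge2}P_Kt^{K-2}.
\end{equation}
The quantities $s,t,\kappa,P_K,Q$ depend on $L$. Since $s$ is a polynomial with $s(1)<1$, condition (H3) shows that each $P_K$ has radius of convergence larger than $1$. Moreover $P_1\preceq mr$, with equality for the coefficients of index at most $L$. By (H1) and $s\succeq x_{n_0}z^{n_0}$, there are $c_0>0$ and an integer $b\ge0$, both independent of $L$, such that
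\begin{equation}\label{eq:Q}
Q\succeq P_2\succeq c_0z^b .
\end{equation}

\begin{lemma}\label{le:basic}
\leavevmode
\begin{enumerate}[\quad\upshape (i)]
\item For each $L$ we have $\limsup_n\sum_{j\le L}r_jx_{n-j}/x_n\le1$.
\item For each $\theta>1$ there is a constant $B_\theta$ with $x_{n-j}\le B_\theta\theta^jx_n$ for all $n\ge n_0$ and $j\ge j_0$.
\item We have $x_n^{1/n}\to1$. In particular, the coefficients of any series with radius of convergence larger than $1$ are $o(x_n)$.
\item There is a $B\ge1$, independent of $L$, with $z^{b(K-1)}t^K\preceq B^{K-1}t$ for all $K\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) follows from $v\succeq P_1t$.

For (ii), set $\xi_n=\theta^nx_n$. As $r_0<1$, we may choose $L$ with $\sum_{j\le L}r_j\theta^j>1$. By (i),
\[
\sum_{j\le L}r_j\theta^j\xi_{n-j}\le(1+o(1))\xi_n ,
\]
and so $\xi_n\ge\min_{1\le j\le L}\xi_{n-j}$ for all $n$ from some $N\ge n_0$ on. Again by (i), after enlarging $N$ there is a $c>0$ with $\xi_{k+j}\ge c\xi_k$ for all $k\ge N$ and $j_0\le j<j_0+L$. Induction on $j$ extends this to all $j\ge j_0$. In particular $\inf_{n\ge n_0}\xi_n>0$. After decreasing $c$, we therefore also have $\xi_n\ge c\xi_k$ for $k<N$ and $n\ge n_0$. This proves (ii) with $B_\theta=1/c$. Since $\theta>1$ was arbitrary and $x_n\le1$, the positivity of the infimum also gives (iii).

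By \eqref{eq:taylor} and \eqref{eq:Q} we have $c_0z^bt^2\preceq v$. The left side has only terms of degree $n>L$, where $v_n\le2mt_n$. Thus $z^bt^2\preceq Bt$ with $B=\max(1,2m/c_0)$, and (iv) follows by induction.
\end{proof}

The next estimate will be used to discard large parts whose size is too close to the threshold $L$.

\begin{lemma}\label{le:cofactor}
Let $\lambda>1$. There is a constant $B'$ with the following property. For each $L\ge n_0$ there are a number $\theta\in(1,\lambda)$ and a series $V(z)=\sum_{j\in\ndZ}V_jz^j$ with non-negative coefficients such that
\[
tQ\preceq Vx, \qquad V(\theta)<\infty, \qquad V(1/\lambda)\le B'\,\frac{1+\log(1/\kappa)}{\kappa}.
\]
\end{lemma}

\begin{proof}
Set $\sigma=1+\kappa/2$ and $\delta=\kappa/(4B\lambda^b)<1$, and let $\tilde P_K=\partial_w^K\Phi(z,\sigma s(z))/K!$. The inequality $\log\zeta\le\zeta$ for $\zeta=\sigma^{k-K}\delta^K$ gives
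\[
\frac{k-K}{K+1}\log\sigma\le\log(1/\delta)+\sigma^{k-K}\delta^K, \qquad k\ge K .
\]
As $\binom k{K+1}=\binom kK\frac{k-K}{K+1}$, it follows that
\[
(\log\sigma)\,sP_{K+1}\preceq\log(1/\delta)P_K+\delta^K\tilde P_K .
\]
We multiply by $t^K$ and sum over $K\ge1$. The series $\sum_{K\ge1}P_Kt^K\preceq v$ has only terms of degree larger than $L$, so it is dominated by $2mx$. Together with Lemma~\ref{le:basic}(iv), this yields
\[
(\log\sigma)\,stQ\preceq\big(2m\log(1/\delta)+\tilde V\big)x, \qquad \tilde V(z)=\sum_{K\ge1}\tilde P_K(z)\,\delta^K(Bz^{-b})^{K-1}.
\]
For every $\zeta>0$,
\[
\tilde V(\zeta)\le\zeta^b\,\Phi\big(\zeta,\ \sigma s(\zeta)+\delta B\zeta^{-b}\big).
\]
Note that $\sigma s(1)\le1-\kappa/2$. For $\zeta=1/\lambda$ the second argument of $\Phi$ is therefore at most $1-\kappa/4$, so $\tilde V(1/\lambda)\le\Phi(1,1)$. For $\zeta>1$ close to $1$ it is at most $1-\kappa/8$. By (H3) there is thus a $\theta\in(1,\lambda)$ with $\tilde V(\theta)<\infty$. Since $s\succeq x_{n_0}z^{n_0}$ and $\log\sigma\ge\kappa/4$, the series
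\[
V(z)=\frac{4z^{-n_0}}{\kappa x_{n_0}}\big(2m\log(1/\delta)+\tilde V(z)\big)
\]
has the required properties.
\end{proof}

The following lemma says that squaring almost halves a large growth constant.

\begin{lemma}\label{le:gain}
Let $\lambda>1$ and $C\ge1$, and let $n>L\ge n_0$ and $J\ge0$ be integers. Suppose that $x_{k+j}\le C\lambda^jx_k$ for all $L<k\le n$ and $j\ge0$. Then $t_*(z)=\sum_{k>L+J}x_kz^k$ satisfies
\[
(2-1/C)\,[z^k]t_*^2\le C\lambda^J[z^{k-J}]t^2 \qquad\text{for all } k\le n .
\]
\end{lemma}

\begin{proof}
We compute modulo $z^{n+1}$. Let $y_k=\sup_{j\ge0}\lambda^{-j}x_{k+j}$. Then $x_k\le y_k\le Cx_k$ for $L<k\le n$, and $y_k\le\lambda^Jy_{k-J}$ for $k\ge J$. Set
\[
a(z)=\frac1C\sum_{L<k\le n}y_kz^k, \qquad a_*(z)=\frac1C\sum_{L+J<k\le n}y_kz^k .
\]
These polynomials satisfy
\[
a\preceq t, \qquad 0\preceq t_*-a_*\preceq(1-1/C)t_*, \qquad a_*\preceq\lambda^Jz^Ja, \qquad 0\preceq2t_*-a_*\preceq2t-a .
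\]
Using $t^2=a(2t-a)+(t-a)^2$, we obtain
\[
\lambda^Jz^Jt^2\succeq\lambda^Jz^Ja(2t-a)\succeq a_*(2t_*-a_*)=t_*^2-(t_*-a_*)^2\succeq\big(1-(1-1/C)^2\big)t_*^2 .
\]
The last factor equals $(2-1/C)/C$.
\end{proof}

\begin{lemma}\label{le:growth}
For each $\lambda>1$ there is a constant $C_\lambda$ with $x_{k+j}\le C_\lambda\lambda^jx_k$ for all $k\ge n_0$ and $j\ge0$.
\end{lemma}

\begin{proof}
For $k\ge n_0$ let $y_k=\max_{j\ge0}\lambda^{-j}x_{k+j}$. The maximum exists since $(x_n)$ is bounded. Suppose for a contradiction that $y_k/x_k$ is unbounded.

\emph{Step 1: extremal pairs.} If the maximum defining $y_k$ is attained at $j$, then $N=k+j$ satisfies $y_N=x_N$. So there are arbitrarily large $N$ with this property. For such an $N$, let $C$ be the maximum of $y_k/x_k$ over $n_0\le k\le N$, attained at $k=p$. Since $y_N=x_N$, the maximum defining $y_p$ is attained at some $J$ with $n:=p+J\le N$. Thus
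\begin{equation}\label{eq:pair}
x_n=C\lambda^Jx_p, \qquad\text{and}\qquad x_{k+j}\le C\lambda^jx_k \quad\text{for } n_0\le k\le n,\ j\ge0 .
\end{equation}
The numbers $C,p,J,n$ depend on $N$, and unspecified limits in this proof are taken as $N\to\infty$. By assumption $C\to\infty$. As $x_p\le1/C$, also $p\to\infty$, and we may assume $p\ge n_0+j_0$.

Put $A=B_2(2\lambda)^{j_0}$. For every $\theta>1$ we have
\begin{equation}\label{eq:profile}
\frac{x_{n-j}}{x_n}\le A\lambda^{-j}+\frac{B_\theta}{C}\lambda^{-J}\theta^j, \qquad j\in\ndZ .
\end{equation}
Indeed, for $j\ge J+j_0$ Lemma~\ref{le:basic}(ii) gives $x_{n-j}\le B_\theta\theta^{j-J}x_p$, which is covered by the second term. For $j<J+j_0$, \eqref{eq:pair} and the same lemma give
\[
x_{n-j}\le C\lambda^{J+j_0-j}x_{p-j_0}\le C\lambda^{J+j_0-j}B_22^{j_0}x_p=A\lambda^{-j}x_n .
\]

After passing to a subsequence, the limits
\[
h_j=\lim\frac{x_{n-j}}{x_n}\in[0,A\lambda^{-j}], \qquad h'_j=\lim\frac{x_{p-j}}{x_p}\in[0,\infty]
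\]
exist for all $j\ge0$. We have $h_0=h'_0=1$. By \eqref{eq:pair}, $x_{n-j}\le C\lambda^Jx_{p-j}$ eventually, so $h_j\le h'_j$. Lemma~\ref{le:basic}(i) shows that
\begin{equation}\label{eq:excess}
e_i:=h_i-\sum_{j\ge0}r_jh_{i+j}\ge0, \qquad i\ge0 .
\end{equation}

\emph{Step 2: the excess doubles at the smaller index.} We claim that
\begin{equation}\label{eq:double}
h'_i\ge\sum_{j\ge0}r_jh'_{i+j}+2e_i, \qquad i\ge0 .
\end{equation}
Fix $i$ and $L\ge n_0$, and consider the coefficient of $z^{n-i}$ in \eqref{eq:taylor}. We have $v_{n-i}/x_n\to mh_i$ and $[z^{n-i}]P_0=o(x_n)$. Applying \eqref{eq:profile} with some $\theta>1$ for which $P_1(\theta)<\infty$, we get by dominated convergence
\[
\limsup\frac{[z^{n-i}]P_1t}{x_n}\le\sum_{j\ge0}h_{i+j}\,[z^j]P_1\le m\sum_{j\ge0}r_jh_{i+j}.
\]
Consequently,
\begin{equation}\label{eq:two}
\liminf\frac{[z^{n-i}]t^2Q}{x_n}\ge me_i .
\end{equation}

Let $t_*$ be as in Lemma~\ref{le:gain}, and now take $V$ and $\theta<\lambda$ from Lemma~\ref{le:cofactor}. These two depend on $L$ but not on $N$. We have $(t^2-t_*^2)Q\preceq2(t-t_*)tQ\preceq2(t-t_*)Vx$. Hence \eqref{eq:profile} yields
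\begin{align*}
\frac{[z^{n-i}](t^2-t_*^2)Q}{x_n}
&\le2\sum_{L<k\le L+J}x_k\Big(A\lambda^{-i-k}V(1/\lambda)+\frac{B_\theta}{C}\lambda^{-J}\theta^{i+k}V(\theta)\Big)\\
&\le\epsilon_L+\frac{2B_\theta\theta^{i+L}V(\theta)}{C},
\end{align*}
where $\epsilon_L=2AB'\lambda^{-L}(1+\log(1/\kappa))$. The last fraction tends to zero as $N\to\infty$. By \eqref{eq:pair}, Lemma~\ref{le:gain} applies as soon as $n>L$. Since $Q$ is a power series with non-negative coefficients, it gives together with \eqref{eq:two}
\[
\liminf\frac{[z^{p-i}]t^2Q}{x_p}\ge\liminf\,(2-1/C)\frac{[z^{n-i}]t_*^2Q}{x_n}\ge2(me_i-\epsilon_L).
\]
Taking the coefficient of $z^{p-i}$ in \eqref{eq:taylor} and dividing by $x_p$, we conclude that
\[
mh'_i\ge m\sum_{j\le L}r_jh'_{i+j}+2(me_i-\epsilon_L).
\]
Since $\kappa\ge x_{L+1}$, Lemma~\ref{le:basic}(iii) gives $\log(1/\kappa)=o(L)$. Hence $\epsilon_L\to0$ as $L\to\infty$, and \eqref{eq:double} follows.

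\emph{Step 3: propagation.} Suppose that $h'_i=h_i$. Subtracting the identity $h_i=\sum_jr_jh_{i+j}+e_i$ from \eqref{eq:double} gives
\[
0\ge\sum_{j\ge0}r_j(h'_{i+j}-h_{i+j})+e_i .
\]
All terms on the right are non-negative. So $h_i=\sum_jr_jh_{i+j}$, and $h'_{i+j}=h_{i+j}$ whenever $r_j>0$. Starting from $i=0$ and iterating $k$ times, we obtain
\[
1=h_0=\sum_{j\ge0}h_j\,[z^j]r(z)^k\le A\,r(1/\lambda)^k .
\]
As $r(1/\lambda)<1$, this is false for large $k$.
\end{proof}

\begin{lemma}\label{le:limsup}
We have $\limsup_nx_n/x_{n-1}\le1$.
\end{lemma}

\begin{proof}
Lemma~\ref{le:growth} gives $x_n=O(x_{n-1})$. Combined with Lemma~\ref{le:basic}(ii), it also gives $x_{n-1}=O(x_{n-1-j_0})=O(x_n)$. So for each fixed $j$ the quotient $x_{n-j}/x_n$ is eventually bounded away from $0$ and $\infty$. Set
\[
\Theta=\limsup_{n\to\infty}\frac{x_n}{x_{n-1}}<\infty, \qquad \Delta_n=\Theta x_{n-1}-x_n ,
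\]
so that $\liminf_n\Delta_n/x_n=0$. We claim that for each fixed $j\ge1$
\begin{equation}\label{eq:defect}
r_j\Delta_{n-j}\le\Delta_n+o(x_n).
\end{equation}
With $W_n=x_n-r_jx_{n-j}$, this is the same as $\limsup_n(W_n-\Theta W_{n-1})/x_n\le0$.

Let $\eta>0$ and $1<\lambda<1+\eta$. Choose $L\ge\max(n_0,j)$ such that $x_k\le(\Theta+\eta)x_{k-1}$ for $k>L$. For an integer $M>L$ we damp the first terms of $t$ by setting
\[
a(z)=\sum_{k>L}\min\big(1,(1+\eta)^{k-M}\big)x_kz^k .
\]
With $\Theta_\eta=(1+\eta)(\Theta+\eta)$, we then have
\begin{equation}\label{eq:damp}
a\preceq\Theta_\eta za+(1+\eta)^{L+1-M}z^{L+1}.
\end{equation}
The polynomial $x-a$ dominates $s$, so $\partial_w\Phi(z,x-a)\succeq P_1\succeq mr_jz^j$. Expanding $\Phi$ around $w=x-a$ therefore gives
\[
v=\Phi(z,x-a)+mr_jz^ja+maE
\]
for a power series $E\succeq0$. Since $x(1)-a(1)<1$, the first summand has radius of convergence larger than $1$ by (H3). Hence
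\[
[z^n]aE=W_n+o(x_n).
\]
Furthermore, $a_M=x_M$ and $maE\preceq v$. By Lemma~\ref{le:growth}, for $n\ge n_0$,
\[
x_ME_{n-L-1}\le v_{n+M-L-1}/m\le2C_\lambda\lambda^Mx_n .
\]
Multiplying \eqref{eq:damp} by $E$ and taking the coefficient of $z^n$, we arrive at
\[
\limsup_{n\to\infty}\frac{W_n-\Theta_\eta W_{n-1}}{x_n}\le\frac{2C_\lambda(1+\eta)^{L+1}}{x_M}\Big(\frac{\lambda}{1+\eta}\Big)^M .
\]
The left side does not depend on $M$, and by Lemma~\ref{le:basic}(iii) the right side tends to zero as $M\to\infty$. Since $W_{n-1}=O(x_n)$, we may then let $\eta\to0$. This proves \eqref{eq:defect}.

Now let $n$ run through a subsequence with $\Delta_n/x_n\to0$. For each $j\ge j_0$, \eqref{eq:defect} and $\liminf_k\Delta_k/x_k=0$ imply $\Delta_{n-j}=o(x_n)$, that is, $x_{n-j}/x_{n-j-1}\to\Theta$. By Lemma~\ref{le:growth}, for all $l\ge1$ and all $\lambda>1$,
\[
\Theta^l=\lim\frac{x_{n-j_0}}{x_{n-j_0-l}}\le C_\lambda\lambda^l .
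\]
Hence $\Theta\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:ratio}]
Lemma~\ref{le:limsup} gives $\liminf_nx_{n-i}/x_n\ge1$ for all $i\ge0$. For $L\ge j\ge j_0$, Lemma~\ref{le:basic}(i) therefore yields
\[
r_j\limsup_{n\to\infty}\frac{x_{n-j}}{x_n}\le1-\sum_{i\le L,\ i\ne j}r_i .
\]
The right side tends to $r_j>0$ as $L\to\infty$. Thus $x_{n-j}\sim x_n$ for all $j\ge j_0$, and the cases $j=j_0$ and $j=j_0+1$ give $x_{n+1}\sim x_n$.

It now follows from \eqref{eq:taylor} and \eqref{eq:Q} that, for each $L\ge n_0$,
\[
c_0\limsup_{n\to\infty}\frac{[z^n]t^2}{x_n}\le\limsup_{n\to\infty}\frac{[z^n]t^2Q}{x_n}\le m\sum_{j>L}r_j .
\]
On the other hand, $[z^n](s^2+2st)/x_n\to2s(1)$. Since $x^2=s^2+2st+t^2$, letting $L\to\infty$ gives $[z^n]x^2\sim2x_n$. Hence $x\in\sS_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:square}]
Only the sufficiency needs proof. Let $\rho$ be the radius of convergence. There are a constant $c$ and a polynomial $q$ with non-negative coefficients such that $g(\zeta)^2\le cg(\zeta)+q(\zeta)$ for $0<\zeta<\rho$. Thus $g(\zeta)\le c+\sqrt{q(\zeta)}$. As $g$ has infinitely many positive coefficients, this forces $\rho<\infty$, and then $g(\rho)<\infty$. Apply Lemma~\ref{le:const} and Theorem~\ref{te:ratio} to $x(z)=g(\rho z)/g(\rho)$ and $\Phi=w^2$.
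\end{proof}

\subsection{Proofs from Section~\ref{sec:graphs}}

\begin{proof}[Proof of Theorem~\ref{te:graphs}]
We are in the setting of Section~\ref{sec:conv} with $\cF$ the species of sets, $\cG=\cC$ and $d=1$. Here $\cF(z)=e^z$, the remainder is $\mathrm{frag}(\mA_n)$, and $g_n/u_n$ is the probability of connectedness.

If (i) holds, then there is a constant $c$ with $\exp(\cC(\zeta))\le c\,\cC(\zeta)+c$ for $0<\zeta<\rho$, and so $\cC(\rho)<\infty$. Under (ii) this finiteness holds by definition. Under (iii) it holds because (a) implies (c) in Theorem~\ref{te:main}. In each case the scheme is subcritical, and Theorem~\ref{te:main} gives the equivalence and the two limits. Smoothness follows from (c) and (d).
\end{proof}

\subsection{Proofs from Section~\ref{sec:ext}}

\begin{proof}[Proof of Proposition~\ref{pro:unl}]
Since $A(z)\succeq\exp(C(z))$, either condition implies $C(\rho)<\infty$ as in the previous proof. Infinitely many $c_n$ are at least $1$, so $\rho<1$. Hence
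\[
E(z)=\exp\Big(\sum_{k\ge2}C(z^k)/k\Big)
\]
has radius of convergence at least $\sqrt\rho>\rho$. Set $x(z)=C(\rho z)/C(\rho)$ and $\Phi(z,w)=E(\rho z)e^{C(\rho)w}$. Then $\Phi$ is admissible and subcritical, with $m=C(\rho)A(\rho)$ and $\Phi(z,x(z))=A(\rho z)$. If $c_n/a_n$ has a positive limit, then Lemma~\ref{le:const} identifies it as $1/A(\rho)$, and Theorem~\ref{te:ratio} gives $C\in\sS_1$.

Conversely, let $C\in\sS_1$. By Theorem~\ref{te:cnw}, $b_n:=[z^n]e^{C(z)}\sim e^{C(\rho)}c_n$. Thus $b_{n-j}/b_n\to\rho^j$ for each $j$. For fixed $\zeta\in(\rho,\sqrt\rho)$ this quotient is $O(\zeta^j)$, uniformly in $j\ge0$ and large $n$. Dominated convergence yields $a_n=\sum_jE_jb_{n-j}\sim E(\rho)b_n\sim A(\rho)c_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:shift}]
With $\tau=\cG(\rho)$, set
\[
x_j=\frac{g_{\ell+jd}\,\rho^{\ell+jd}}{\tau}, \qquad \Phi(z,w)=\sum_{\substack{k\ge0\\ k\equiv a \ (\mathrm{mod}\ D)}}f_k\tau^kz^{(k-a)\ell/d}w^k .
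\]
The exponent $(k-a)\ell/d$ is an integer between $0$ and $k$. So $\Phi(z,w)\le\cF(\tau zw)$ for $z\ge1$, and $\Phi$ is admissible and subcritical. Exactly the terms of $\cF(z)$ with $k\equiv a\pmod D$ contribute to $u_n$ for $n\equiv a\ell\pmod d$. Hence
\[
[z^j]\Phi(z,x(z))=u_{a\ell+jd}\,\rho^{a\ell+jd}.
\]
By assumption, the quotient of $x_j$ by this number converges. By Lemma~\ref{le:const} the limit is $1/m$, and Theorem~\ref{te:ratio} gives $x\in\sS_1$. This is equivalent to $\cG(z)/z^\ell\in\sS_d$.
\end{proof}

\end{document}
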